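\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gi}{G^{\mathrm{in}}}
\newcommand{\Go}{G^{\mathrm{out}}}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\title{\bfseries Bistable fronts in strong shear flows: two-term speed asymptotics and selection of the limiting profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

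\begin{document}
\maketitle

\begin{abstract}
We study bistable traveling fronts in a periodic shear flow whose amplitude $A$ tends to infinity, with no non-degeneracy assumption on the shear. We prove that the speed has an expansion $c_A=\gamma^*A+c^*+o(1)$, that $|c_A-\gamma^*A|\le2\sqrt{\max f'}$ at every amplitude, and that the whole family of rescaled profiles converges. For nonconstant shears, only $c_A=\gamma^*A+o(A)$ was known, and convergence of the whole family required a H\"ormander-type condition. The limiting degenerate equation always has a unique speed. Its front is continuous and unique, and $c^*=0$, if the first Dirichlet eigenvalue of the level set of the shear at height $\gamma^*$ exceeds $\max f'$. This threshold is sharp. We also characterize the shears for which $\gamma^*$ is an extreme value of the flow. Finally, we give a smooth nonconstant shear for which $c^*>0$ and the limiting equation has a continuum of distinct monotone fronts.
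\end{abstract}

\section{Introduction and main results}

A strong shear flow stretches a reaction front along its streamlines. On the stretched scale, longitudinal diffusion becomes negligible and the front is governed by a degenerate equation. This paper asks how accurately that equation describes the speed, and whether one of its solutions is selected when there are several.

Let $N\ge2$, $\T:=\R^{N-1}/\mathbb Z^{N-1}$ and $\Sigma:=\R\times\T$. We consider
\begin{equation}\label{model}
v_t+A\alpha(y)v_x=\Delta v+f(v),\qquad (x,y)\in\Sigma,
\end{equation}
with $A>0$, $\alpha\in C^{1,\delta}(\T)$ and $f\in C^{1,\delta}([0,1])$ for some $\delta\in(0,1)$. The reaction is bistable, that is, for some $\theta\in(0,1)$,
\begin{equation}\label{bistable}
\begin{cases}
f(0)=f(\theta)=f(1)=0,\quad f<0\text{ in }(0,\theta),\quad f>0\text{ in }(\theta,1),\\
f'(0)<0,\quad f'(\theta)>0,\quad f'(1)<0,\quad \int_0^1f>0.
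\end{cases}
\end{equation}
We write $K:=\max_{[0,1]}f'$.

By the theory of Berestycki and Nirenberg \cite{BN}, in its periodic version, \eqref{model} has a front $u_A(x-c_At,y)$ connecting $1$ to $0$. Its speed is unique, and its profile is unique up to translation. The rescaled profile $V_A(x,y)=u_A(Ax,y)$ satisfies $0<V_A<1$, $V_{A,x}<0$ and
\begin{equation}\label{eqA}
A^{-2}V_{A,xx}+\Delta_yV_A+\Big(\frac{c_A}A-\alpha(y)\Big)V_{A,x}+f(V_A)=0\quad\text{in }\Sigma,
\end{equation}
with $V_A(-\infty,\cdot)=1$ and $V_A(+\infty,\cdot)=0$ uniformly in $\T$. We fix the translation by $\mathcal N(V_A)=1/2$, where $\mathcal N(V):=\int_0^1\int_\T V\,dy\,dx$. If $\alpha$ is constant, then $c_A=A\alpha+c_0$, where $c_0$ is the speed of the planar wave \cite{FM}, and $V_A\to\mathbf 1_{\{x<1/2\}}$.

Heinze, Papanicolaou and Stevens \cite{HPS} obtained variational formulas for $c_A$ and its expansion for small $A$. For large $A$, Hamel and Zlato\v s \cite{HZ} proved the convergence of $c_A/A$ for combustion reactions. The bistable case was treated recently by Ding, Zhang and Zhang \cite{DZZ}, whose terminology we adopt.

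\begin{definition}
A full degenerate front with speed $\gamma$ is a measurable function $U:\Sigma\to[0,1]$ such that
\begin{equation}\label{eq0}
\Delta_yU+(\gamma-\alpha(y))U_x+f(U)=0\quad\text{in }\mathcal D'(\Sigma),
\end{equation}
with $U(-\infty,\cdot)=1$ and $U(+\infty,\cdot)=0$ uniformly in $\T$.
\end{definition}

We use the following part of their main theorem.

\begin{theoremA}[{\cite[Theorem 1.2(i)]{DZZ}}]
As $A\to+\infty$, $c_A/A$ tends to a limit $\gamma^*\in[\min\alpha,\max\alpha]$, and $A^{-2}\int_\Sigma V_{A,x}^2\to0$. Every sequence $A_n\to+\infty$ has a subsequence along which, for all $1\le p<\infty$,
\begin{equation}\label{conv}
\|V_A-U\|_{L^p(\Sigma)}+\|\nabla_yV_A-\nabla_yU\|_{L^2(\Sigma)}\to0,
\end{equation}
where $U$ is a full degenerate front with speed $\gamma^*$, nonincreasing in $x$, with $\mathcal N(U)=1/2$.
\end{theoremA}

Ding, Zhang and Zhang obtain more under the H\"ormander-type condition
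\begin{equation}\label{hormander}
\alpha\in C^\infty(\T),\qquad \sum_{1\le|\zeta|\le r}|D^\zeta\alpha|>0\ \text{ in }\T\ \text{ for some }r.
\end{equation}
The degenerate front is then regular, unique up to translation, and the uniform limit of the whole family. They also show that $\gamma^*$ differs from $\max\alpha$ or $\min\alpha$ when the corresponding level set is negligible. Neither \cite{HZ} nor \cite{DZZ} gives a rate for $c_A/A$.

To state our results, we set, for a closed set $E\subset\T$,
\[
H(E):=\{v\in H^1(\T):v=0\text{ a.e. in }\T\setminus E\},\qquad
\lambda_1(E):=\inf_{v\in H(E)\setminus\{0\}}\frac{\int_\T|\nabla v|^2}{\int_\T v^2},
\]
with $\inf\emptyset=+\infty$. The relevant set is $Z:=\{y\in\T:\alpha(y)=\gamma^*\}$, where the fluid moves with the front.

\begin{theorem}\label{main}
For every $\alpha\in C^{1,\delta}(\T)$, the following statements hold.

\smallskip\noindent\textup{(i)} For all $A,B>0$,
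\begin{equation}\label{lip}
\Big|\frac{c_A}A-\frac{c_B}B\Big|\le2\sqrt K\,\Big|\frac1A-\frac1B\Big|,\qquad |c_A-\gamma^*A|\le2\sqrt K.
\end{equation}
Every full degenerate front has speed $\gamma^*$.

\smallskip\noindent\textup{(ii)} There exists $c^*\in\R$ such that
\[
c_A=\gamma^*A+c^*+o(1)\qquad\text{as }A\to+\infty.
\]

\noindent\textup{(iii)} There is a full degenerate front $U$ such that \eqref{conv} holds as $A\to+\infty$, without extraction of a subsequence.

\smallskip\noindent\textup{(iv)} If $\lambda_1(Z)>K$, then $U$ is continuous. Whenever $U$ is continuous, it is strictly decreasing in $x$, one has $c^*=0$, the convergence $V_A\to U$ is uniform in $\Sigma$, and every full degenerate front is a translate of $U$.
\end{theorem}

\begin{remark}\label{sharp}
By the Sobolev inequality, $\lambda_1(Z)>K$ as soon as $|Z|$ is small in terms of $N$ and $K$. This covers \eqref{hormander}, under which all level sets are negligible. For $N=2$ and nonconstant $\alpha$, the condition says that every interval in $Z$ is shorter than $\pi/\sqrt K$.

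Two constants in the theorem are optimal, as shown in Section~\ref{secsharp}. The factor $2$ in \eqref{lip} cannot be lowered. Moreover, given $K>0$ and a closed set $E\ne\T$ with $\lambda_1(E)<K$, there are $f$ with $\max f'=K$ and a smooth $\alpha$ such that $Z=E$, $c^*>0$ and $U$ is discontinuous.
\end{remark}

We next characterize equality in the bounds for $\gamma^*$. By a solution of the \emph{Dirichlet problem for $f$ on $E$} we mean $p\in H(E)$ with $0\le p\le1$ and $\int\nabla p\cdot\nabla\phi=\int f(p)\phi$ for all $\phi\in H(E)$.

\begin{theorem}\label{extreme}
Let $\alpha$ be nonconstant. Then $\gamma^*=\max\alpha$ if and only if the Dirichlet problem for $f$ on $\{\alpha=\max\alpha\}$ has a nonzero solution. Likewise, $\gamma^*=\min\alpha$ if and only if the Dirichlet problem for $-f(1-\cdot)$ on $\{\alpha=\min\alpha\}$ has a nonzero solution. In particular, $\gamma^*>\min\alpha$ when $N=2$.
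\end{theorem}

The following example shows that part (iii) of Theorem~\ref{main} cannot be deduced from uniqueness for \eqref{eq0}, even for smooth nonconstant shears.

\begin{proposition}\label{example}
Let $\alpha=\alpha(y_1)$ be smooth and attain its maximum exactly for $y_1\in[0,\frac14]\cup[\frac12,\frac34]$. Let $f=Mf_0$, where $f_0$ satisfies \eqref{bistable} and $M$ is large. Then $\gamma^*=\max\alpha$, $c^*>0$, and there is a continuum of nonincreasing full degenerate fronts, no two of which are translates of each other.
\end{proposition}

\begin{remark}
The proof of Theorem~\ref{main}(i) and the construction of the fronts in Proposition~\ref{example} apply without change to the ignition reactions of \cite{HZ}. They answer the question in \cite[Remark 1.4]{HZ} about nonconstant shears: the speed of the degenerate front is always unique, whereas the profile need not be unique, positive or strictly decreasing.
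\end{remark}

We now describe the proofs. Part (i) of Theorem~\ref{main} follows from a doubling of the longitudinal variable, in the spirit of \cite{CIL}, with an exponential penalty. For the other parts, the difficulty is that a limiting front can jump across $\{x_0\}\times Z$. A jump hides transition layers of width $1/A$, which move at speed $c_A-\gamma^*A$. The set $Z$ may be irregular, and the layers may be degenerate or infinitely many, so we do not try to classify them.

Instead, we split the resolvent of \eqref{eq0} according to whether the transverse Brownian motion leaves $Z$. The contribution of the paths that leave is continuous in $x$, and the remainder is a Dirichlet resolvent on $Z$. Equation \eqref{eq0} then resembles the convolution model of \cite{BFRW}, which also has discontinuous standing waves. Kiselev and Zlato\v s \cite{KZ} used the same distinction between paths to study quenching for $N=2$, and a Dirichlet problem on a plateau gives their quenching criterion. Our Lemma~\ref{split}(ii) plays the role of their Lemma~2.1, with a different proof.

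To obtain (ii), we use an exponentially weighted energy of the type introduced in \cite{FM} and developed by Muratov and Novaga \cite{MN}. This energy is nonnegative when the exponent exceeds one limit point of $c_A-\gamma^*A$, and it takes negative values when the exponent is positive and below another. Once (ii) is known, the layers of any two subsequences have the same speed. The sliding method can then be carried across the jumps, which gives (iii).

\medskip\noindent\textbf{Outline of the paper.}
Section~\ref{sec2} contains the speed estimate. Section~\ref{sec3} gives the splitting of the resolvent and the maximum principles. The constant $c^*$ is obtained in Section~\ref{sec4}, and the proof of Theorem~\ref{main} is completed in Section~\ref{sec5}. Section~\ref{sec6} proves Theorem~\ref{extreme}, Proposition~\ref{example} and the claims of Remark~\ref{sharp}.

\section{Comparison of speeds at different amplitudes}\label{sec2}

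In this section we write \eqref{eqA} and \eqref{eq0} in integral form and prove Theorem~\ref{main}(i).

\subsection{Integral formulation}

Extend $f$ by zero outside $[0,1]$, and set
\[
\Lambda:=2\max_{[0,1]}|f'|,\qquad F(u):=u+f(u)/\Lambda.
\]
The difference quotients of $F$ lie in $[\frac12,\frac32]$. Fix $\rho,\kappa\in(0,\frac12)$ such that $F'\le1-\kappa$ on $[0,\rho]$ and on $[1-\rho,1]$. Two numbers in the same one of these intervals form a \emph{stable pair}. We write $\|\cdot\|_1$ for the norm of $L^1(\T)$, and $\|S\|_*:=\int_\T\sup_x|S(x,y)|\,dy$.

Let $Y$ be the Brownian motion on $\T$ with generator $\Delta_y$, started at $y$ under $\PP_y$. Let $\beta$ be a real Brownian motion with generator $\partial^2$, started at $0$, and let $T$ be an exponential time with parameter $\Lambda$. We take $Y,\beta,T$ independent. For $\eps\ge0$, $\gamma\in\R$ and a bounded Borel function $S$,
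\begin{equation}\label{FK}
z(x,y)=\E_y\,S\Big(x+\int_0^T(\gamma-\alpha(Y_t))\,dt+\eps\beta_T,\ Y_T\Big)
\end{equation}
is the unique bounded distributional solution of
\[
\Lambda z-\eps^2z_{xx}-\Delta_yz-(\gamma-\alpha)z_x=\Lambda S.
\]
For smooth $S$ this is the Feynman--Kac formula. It extends to bounded a.e.\ limits because the process preserves Lebesgue measure. For uniqueness, a bounded solution with $S=0$ becomes classical after mollification in $x$, and then vanishes by It\^o's formula. Thus $V_A$ and all full degenerate fronts satisfy \eqref{FK} with $S=F(z)$.

The heat kernel of $\T$ has norm at most $C(1+t^{-1/2})$ in $L^{N/(N-1)}$. Hence, for $|h|\le1$ and all $\xi,s,y$,
\begin{equation}\label{smooth}
\E_y|h(\xi+sT+\beta_T,Y_T)|\le C_0\sup_{\xi'}\|h(\xi',\cdot)\|_1^{1/N}.
\end{equation}
In particular, \eqref{FK} gives $\sup|z|\le C_0\|S\|_*^{1/N}$ when $|S|\le1$.

\subsection{The Lipschitz estimate}

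\begin{lemma}\label{speed}
For $i=1,2$, let $(\eps_i,\gamma_i,U_i)$ be either $(1/A_i,c_{A_i}/A_i,V_{A_i})$, or $(0,\gamma,U)$ with $U$ a full degenerate front of speed $\gamma$. If $\eps_1+\eps_2>0$, then $|\gamma_1-\gamma_2|\le2\sqrt K|\eps_1-\eps_2|$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to exclude $\gamma_1-\gamma_2>2\sqrt K|\eps_1-\eps_2|$. In that case there are $\lambda>0$ and $K'>K$ with
\[
\nu:=\lambda(\gamma_1-\gamma_2)-\lambda^2(\eps_1-\eps_2)^2>K'.
\]
Put $D(x,x',y):=U_1(x,y)-U_2(x',y)$. For small $\eta>0$, let $M$ be the least constant such that
\begin{equation}\label{double}
D\le m+\eta\quad\text{a.e.},\qquad m:=Me^{-\lambda(x-x')}.
\end{equation}
The limits at infinity show that $M>0$. They also show that $x-x'$ is bounded above on $\{D>\eta\}$, so $M<\infty$.

We claim that, if $\eta$ is small enough, then
\begin{equation}\label{claim}
F(U_1(x,y))-F(U_2(x',y))\le(1+K'/\Lambda)m+\eta\quad\text{a.e.}
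\end{equation}
This follows from \eqref{double} if $D\le0$, if the two values form a stable pair, or if $K\eta\le(K'-K)m$. In the remaining case $0<D\le m+\eta\le C\eta$, where $C=K'/(K'-K)$. If $C\eta<\rho/2$, both values then lie in $[\rho/2,1-\rho/2]$.

Suppose that $\eps_1>0$. By strict monotonicity and compactness, $U_1(x-1,y)-U_1(x,y)\ge c_1>0$ at such points, with $c_1$ independent of $\eta$. Hence
\[
c_1<D(x-1,x',y)\le e^\lambda m+\eta\le Ce^\lambda\eta,
\]
which is false for small $\eta$. If $\eps_2>0$, we use $D(x,x'+1,y)$ instead. This proves \eqref{claim}.

Now write \eqref{FK} for $U_1$ and $U_2$ with the same $Y,\beta,T$. The shear cancels in the difference of the two displacements, so \eqref{claim} yields
\[
D\le\Big(1+\frac{K'}\Lambda\Big)m\,\E\, e^{-\lambda[(\gamma_1-\gamma_2)T+(\eps_1-\eps_2)\beta_T]}+\eta=\frac{\Lambda+K'}{\Lambda+\nu}\,m+\eta .
\]
This contradicts the minimality of $M$.
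\end{proof}

The lemma gives the first inequality in \eqref{lip}, and the second follows as $B\to+\infty$. The speed $\gamma$ of any full degenerate front satisfies $|\gamma-c_A/A|\le2\sqrt K/A$ for all $A$, so $\gamma=\gamma^*$. This proves Theorem~\ref{main}(i).

\section{Structure of limiting fronts}\label{sec3}

Here we isolate the part of a front that is continuous in $x$, and we prove the maximum principles needed for sliding. Parts (ii)--(iv) of Theorem~\ref{main} are clear for constant shears, so $\alpha$ is nonconstant from now on. Set
\[
b:=\gamma^*-\alpha\not\equiv0,\qquad H:=H(Z),\qquad X_t:=\int_0^tb(Y_r)\,dr.
\]
A \emph{limiting front} is a translate of a subsequential limit in Theorem~A. The notation $V_n\to U$ means that $V_n$ is a translate of $V_{A_n}$, that $A_n\to+\infty$, and that $\|V_n-U\|_{L^1(\Sigma)}\to0$. We then write $\eps_n:=1/A_n$ and $s_n:=c_{A_n}-\gamma^*A_n$. By \eqref{lip}, $(s_n)$ is bounded.

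The sign of $\int_0^1f$ is not used in Sections~\ref{sec3}--\ref{sec5}. We may therefore apply the reflection
\begin{equation}\label{reflect}
(\alpha,\ f,\ U(x,y))\longmapsto(-\alpha,\ -f(1-\cdot),\ 1-U(-x,y)),
\end{equation}
which reverses the signs of $\gamma^*$, $b$ and $s_n$.

\subsection{Splitting of the resolvent}

Let $\mathcal I$ be the event that $Y_t\in Z$ for all $t\le T$. On $\mathcal I$ we have $X_T=0$. The operator $GS(x,y):=\E_yS(x+X_T,Y_T)$ is therefore the sum of
\[
\Gi S(x,y):=\E_y[S(x,Y_T);\mathcal I]\quad\text{and}\quad\Go S(x,y):=\E_y[S(x+X_T,Y_T);\mathcal I^c].
\]
On the scale of the layers we also use
\[
\Gi_sh(\xi,y):=\E_y[h(\xi+sT+\beta_T,Y_T);\mathcal I].
\]

\begin{lemma}\label{split}
\textup{(i)} For $h\in L^2(\T)$, the function $\Gi h$ is the unique $v\in H$ with $\int(\nabla v\cdot\nabla\phi+\Lambda v\phi)=\Lambda\int h\phi$ for all $\phi\in H$. For $h\in L^\infty(\Sigma)$, the function $v=\Gi_sh$ belongs to $H^1_{\rm loc}$, vanishes for $y\notin Z$, and satisfies
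\begin{equation}\label{layer}
\Lambda v-v_{\xi\xi}-sv_\xi-\Delta_yv=\Lambda h
\end{equation}
against compactly supported $H^1$ functions that vanish for $y\notin Z$. For any bounded weak solution of this problem, the $H^1$ norms of $v$ and $v_\xi$ on $(\xi-1,\xi+1)\times\T$ are at most $C(1+|s|)^2\sup_{(\xi-2,\xi+2)\times\T}(|v|+|h|)$.

\smallskip\noindent\textup{(ii)} If $S:\Sigma\to[0,1]$ is Borel and nonincreasing in $x$, then $\Go S(\cdot,y)$ is continuous for a.e.\ $y$.
\end{lemma}

\begin{proof}
(i) Replace the indicator of $\mathcal I$ by $\exp(-k\int_0^T|b(Y_t)|\,dt)$. The resulting functions $v^k$ solve the stated equations on all of $\T$ or $\Sigma$, with the extra term $k|b|v^k$, and they converge to $v$ as $k\to\infty$. The energy inequality bounds $v^k$ in $H^1_{\rm loc}$ and gives $\int|b|(v^k)^2=O(1/k)$ locally. The extra term vanishes on the admissible test functions, so the equations pass to the limit. The last estimate follows by testing with cut-off multiples of $v$ and of its difference quotients in $\xi$.

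(ii) For $k\in\R$ and $h\in L^2(\T)$, set $R_kh(y):=\E_y[e^{ikX_T}h(Y_T);\mathcal I^c]$. Then $R_kh=v_k-\Gi h$, where
\[
(\Lambda-\Delta-ikb)v_k=\Lambda h.
\]
Let $|k|\to\infty$ along a sequence, and let the data $h$ vary and converge weakly in $L^2$ to $h_\infty$. The real part of the energy identity bounds $v_k$ in $H^1$, and then $bv_k=O(1/|k|)$ in $H^{-1}$. Every weak limit of $v_k$ thus lies in $H$. Testing with $\phi\in H$ shows that it equals $\Gi h_\infty$. By Rellich's theorem, $\|R_k\|_{L^2\to L^2}\to0$ as $|k|\to\infty$.

Let $\mu_y$ be the finite measure $-\partial_x\Go S(\cdot,y)$. Its Fourier transform is $\hat\mu_y(k)=R_kh_k(y)$, where $h_k(y')$ is the Fourier transform of $-\partial_xS(\cdot,y')$, so that $|h_k|\le1$. Wiener's lemma \cite{Ka} states that
\[
\sum_x\mu_y(\{x\})^2=\lim_{L\to\infty}\frac1{2L}\int_{-L}^L|\hat\mu_y(k)|^2\,dk.
\]
The integral in $y$ of the right-hand side is zero. Hence $\mu_y$ has no atoms for a.e.\ $y$.
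\end{proof}

Let $U$ be a limiting front, and choose a Borel representative that is nonincreasing and right-continuous in $x$. Then $U=GF(U)$ for all $x$ and a.e.\ $y$. Since $Y_T$ has a density, replacing $U$ by $GF(U)$ gives a representative with the same properties for which this identity holds everywhere. We always use this representative. With $g:=\Go F(U)$, Lemma~\ref{split}(ii) gives
\begin{equation}\label{dec}
U(x,y)=g(x,y)+\Gi F(U(x,\cdot))(y),\qquad
U(x-,y)=g(x,y)+\Gi F(U(x-,\cdot))(y),
\end{equation}
the second identity holding for all $x$ when $y$ is outside a fixed null set. Similarly,
\begin{equation}\label{decn}
V_n(x,y)=g_n(x,y)+\E_y\big[F(V_n)(x+\eps_n(s_nT+\beta_T),Y_T);\mathcal I\big],
\end{equation}
where $g_n(x,y):=\E_y[F(V_n)(x+X_T+\eps_n(s_nT+\beta_T),Y_T);\mathcal I^c]$.

\begin{lemma}\label{outer}
If $V_n\to U$, then $\|g_n-g\|_*\to0$.
\end{lemma}

\begin{proof}
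Since $\|F(U)(\cdot+h,\cdot)-F(U)\|_{L^1(\Sigma)}=|h|$, we have
\[
\|g_n-g\|_{L^1(\Sigma)}\le\tfrac32\|V_n-U\|_{L^1(\Sigma)}+\eps_n\E|s_nT+\beta_T|\to0.
\]
Every subsequence thus has a further one along which $g_n\to g$ a.e. For a.e.\ $y$, the monotone functions $g_n(\cdot,y)$ have the same limits at $\pm\infty$ as the continuous function $g(\cdot,y)$, so they converge uniformly. Dominated convergence in $y$ concludes the proof.
\end{proof}

\subsection{Maximum principles}

\begin{lemma}\label{strong}
Let $U\le U'$ be full degenerate fronts, and let $z:=F(U')-F(U)$. Suppose that $\max b>0$ and that $z$ is not a.e.\ zero in $\{x>x_1\}$. Then $\Go z$ has a positive essential infimum on $[x_2,x_1]\times\T$ for every $x_2<x_1$. If $b$ changes sign and $U\ne U'$, the same is true on every compact set.
\end{lemma}

\begin{proof}
We have $Gz=U'-U\le2z$ a.e. Choose a ball $B$ with $b>0$ on $\overline B$. The equation for $Gz$ is uniformly parabolic in $\R\times B$, with time $-x$ and a bounded right-hand side. Interior $W^{2,1}_q$ estimates, applied to mollifications in $x$, show that $Gz$ has a continuous representative there.

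Since $|X_T|\le T\max|b|$, and $Y_T$ has a positive density given $T$, the function $Gz$ does not vanish identically in $(x_1,\infty)\times B$. Hence $z\ge\eta>0$ a.e.\ in an open box $J\times B'\subset(x_1,\infty)\times B$. As $B'$ does not meet $Z$,
\[
\Go z(x,y)\ge\eta\,\PP_y(x+X_T\in J,\ Y_T\in B')\quad\text{a.e.}
\]
This probability is lower semicontinuous in $(x,y)$. It is positive for $x\le x_1$: consider a path that goes quickly to the center of $B'$ and stays there until $x+X_t$ reaches the middle of $J$, and note that its uniform neighborhoods have positive Wiener measure. This proves the first assertion. The second follows by combining the first with its mirror image.
\end{proof}

\begin{lemma}\label{mono}
Let $U$ be a limiting front.

\smallskip\noindent\textup{(i)} If $b$ changes sign, then $U(\cdot,y)$ is strictly decreasing for a.e.\ $y$.

\smallskip\noindent\textup{(ii)} If $b\ge0$, there is $x_U\in\R$ such that $U=0$ for $x\ge x_U$, the function $U(x_U-,\cdot)$ is nonzero in $L^1(\T)$, and $U(\cdot,y)$ is strictly decreasing on $(-\infty,x_U)$ for a.e.\ $y$.
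\end{lemma}

\begin{proof}
Part (i) follows from Lemma~\ref{strong} with $U'=U(\cdot-h,\cdot)$ and rational $h>0$.

If $b\ge0$, then $X_T\ge0$. On a half-cylinder $\{x\ge x_1\}$ where $U\le\rho$, we get $\sup U\le(1-\kappa)\sup U$, so $U=0$ there. Let $x_U$ be the least such $x_1$. For $x<x_U$, monotonicity and \eqref{smooth} give
\[
\rho<\sup_yU(x,y)\le\tfrac32\sup_y\E_yU(x,Y_T)\le\tfrac32C_0\|U(x,\cdot)\|_1^{1/N}.
\]
Thus $U(x_U-,\cdot)\ne0$. Strict monotonicity follows as in (i), with $x_1=x_U$ in Lemma~\ref{strong}.
\end{proof}

The case $b\le0$ reduces to (ii) by \eqref{reflect}. In all cases, for a.e.\ $y$, there is no interval on which $U(\cdot,y)$ equals a constant in $(0,1)$. Also, only one translate of $U$ satisfies $\mathcal N=1/2$.

\begin{lemma}\label{weak}
There is $d_0>0$ with the following property. Let $U,U'$ be full degenerate fronts, and let $E\subset\T$ satisfy $|E|\le d_0$. If $U$ and $U'$ form a stable pair at a.e.\ point of $\{U>U'\}$ with $y\notin E$, then $U\le U'$ a.e.
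\end{lemma}

\begin{proof}
The function $z=(U-U')_+$ satisfies $z\le G[(1-\kappa+\mathbf 1_E(y))z]$. By \eqref{smooth}, $\|z\|_\infty\le(1-\kappa+C_0|E|^{1/N})\|z\|_\infty$. It suffices to take $C_0d_0^{1/N}<\kappa$.
\end{proof}

If $h$ is large, then $U(x+h,y)>U'(x,y)$ can only occur at stable pairs, so $U(\cdot+h,\cdot)\le U'$. A limiting front $U$ can therefore be translated into \emph{critical position} below any full degenerate front $U'$. This means that $U\le U'$ a.e., while $U(\cdot-h,\cdot)\le U'$ fails for every $h>0$.

\section{The second term of the speed}\label{sec4}

This section proves that $c_A-\gamma^*A$ has only one limit point. For a limiting front $U$, let $\mathcal S(U)$ be the closure in $L^1(\T)$ of $\{U(x,\cdot):x\in\R\}$. By monotonicity, this set is compact and contains $0$ and $1$. Let $\mathcal A$ be the class of bounded nonnegative $v\in H^1(\Sigma)$ that vanish for $y\notin Z$ and for large $|\xi|$. For $c\in\R$ and a transverse profile $w$, define
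\[
\Phi_c(v;w):=\int_\Sigma e^{c\xi}\Big(\frac12v_\xi^2+\frac12|\nabla_yv|^2-\int_0^v\big(f(w+t)-f(w)\big)\,dt\Big)\,d\xi\,dy.
\]
For fixed $v\in\mathcal A$, this is continuous in $w\in L^1(\T)$.

\subsection{Nonnegativity of the weighted energy}

The next proof is a calibration argument of Weierstrass type, based on the foliation by the translates of $V_n$.

\begin{proposition}\label{positive}
Let $V_n\to U$ and $s_n\to\sigma$. If $c>\sigma$, then $\Phi_c(v;w)\ge0$ for all $v\in\mathcal A$ and $w\in\mathcal S(U)$.
\end{proposition}

\begin{proof}
Fix $n$ with $s_n<c$. Define $C^1$ functions $P>0$ and $Q$ on $(0,1)\times\T$ by
\[
\eps_nV_{n,x}=-P(V_n,y),\qquad\nabla_yV_n=Q(V_n,y).
\]
For $y\in Z$, equation \eqref{eqA} becomes
\begin{equation}\label{hodo}
-f(t)=\tfrac12\partial_t(P^2+|Q|^2)+\operatorname{div}_yQ-s_nP,\qquad 0<t<1.
\end{equation}
Fix $x$ and $v\in\mathcal A$, and let $J$ be a bounded interval containing the support of $v$ in $\xi$. Put $w:=V_n(x,\cdot)$ and $u:=w+v$.

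Assume first that $\sup u<1$, and set $\Pi:=\int_w^uP\,dt\ge0$. We integrate \eqref{hodo} in $t$ from $w$ to $u$, noting that $u=w$ for $y\notin Z$, and then over $\T$. The divergence of $\int_w^uQ\,dt$ has zero mean, and $Q(w,y)=\nabla w$. Therefore
\[
\int_\T\Big(\frac{|\nabla_yu|^2-|\nabla w|^2}2-\int_w^uf\Big)
=\int_\T\Big(\frac{|\nabla_yu-Q(u,y)|^2+P(u,y)^2-P(w,y)^2}2-s_n\Pi\Big).
\]
Moreover $\frac12(u_\xi^2+P(u,y)^2)\ge-\Pi_\xi$, and $-\int e^{c\xi}\Pi_\xi=c\int e^{c\xi}\Pi\ge s_n\int e^{c\xi}\Pi$. It follows that
\begin{equation}\label{calib}
\int_{J\times\T}e^{c\xi}\Big(\frac{u_\xi^2+|\nabla_yu|^2-|\nabla w|^2}2-\int_w^uf\Big)\ge-C\eps_n^2\int_\T V_{n,x}(x,y)^2\,dy,
\end{equation}
where $C=\frac12\int_Je^{c\xi}d\xi$. For general $v$, apply this to $\min\{u,t\}$ with $\max w<t<1$, and let $t\to1$. Truncation does not increase the gradient terms, and $f=0$ on $[1,\infty)$. Thus \eqref{calib} always holds.

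Integrating by parts in $y$ and using \eqref{eqA} on $Z$, we see that the left-hand side of \eqref{calib} equals
\[
\Phi_c(v;V_n(x,\cdot))+\int_\Sigma e^{c\xi}v(\xi,y)\,(\eps_n^2V_{n,xx}+\eps_ns_nV_{n,x})(x,y)\,d\xi\,dy.
\]
Multiply by a nonnegative $\chi\in C_c^\infty(\R)$ and integrate in $x$. The last term is $O(\eps_n)$ after integration by parts in $x$. The right-hand side of \eqref{calib} tends to zero by Theorem~A. Hence $\int\chi(x)\Phi_c(v;U(x,\cdot))\,dx\ge0$. The conclusion follows from the right-continuity of $U$ and the continuity of $\Phi_c(v;\cdot)$.
\end{proof}

\subsection{Construction of a layer with negative energy}

In the next statement, $U$ need not come from the sequence that produces $\sigma$.

\begin{proposition}\label{negative}
Let $U$ be any limiting front, and let $\sigma>0$ be a limit point of $c_A-\gamma^*A$ as $A\to+\infty$. Then $U$ is discontinuous. Moreover, for each $c\in(0,\sigma)$ there are $v\in\mathcal A$ and $w\in\mathcal S(U)$ with $\Phi_c(v;w)<0$.
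\end{proposition}

\begin{proof}
Put $a:=F'(U)$. Let $\omega\le\log3$ be a nondecreasing modulus of continuity of $\log F'$ on $[0,1]$. If $u$ and $u+t$ are distinct points of $[0,1]$, then
\begin{equation}\label{modulus}
e^{-\omega(|t|)}F'(u)\le\frac{F(u+t)-F(u)}t\le e^{\omega(|t|)}F'(u).
\end{equation}

\step{Step 1. An approximate supersolution of the linearized equation.}
We claim that, for every $d_1>0$, there are $\eta>0$, $\psi:\Sigma\to[\eta,2]$ and $W:\T\to[0,\log3]$ such that
\begin{equation}\label{super}
G[ae^{-W}\psi]\le\psi,\qquad\|W\|_1\le d_1.
\end{equation}
For $h>0$, let
\[
\psi_h(x,y):=\min\{U(x-h,y)-U(x,y),\ U(x,y)-U(x+h,y)\}.
\]
By $U=GF(U)$ and \eqref{modulus}, each of the two differences is at least $G[ae^{-\omega(\psi_h)}\psi_h]$. Hence so is $\psi_h$.

For each $y$, we have $\sup_x\psi_h(x,y)\to0$ as $h\to0$. Indeed, let $h_j\to0$ and $x_j\to x\in[-\infty,+\infty]$. Along indices with $x_j\ge x$ the second difference tends to zero, and along those with $x_j<x$ the first one does.

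Next, $m_h(y):=\inf\{\psi_h(x,y):a(x,y)>1\}$ is positive for a.e.\ $y$. Indeed, $a>1$ implies $U\in[\rho,1-\rho]$, which confines $x$ to a bounded set. If $m_h(y)=0$, then $U(\cdot,y)$ equals a constant in $[\rho,1-\rho]$ on an interval of length $h$, and Lemma~\ref{mono} excludes this.

For $0<\eta<1$, set $\psi:=\psi_h+\eta$ and
\[
W(y):=\min\Big\{\log3,\ \omega\big(\sup_x\psi_h(x,y)\big)+\log\big(1+\eta/m_h(y)\big)\Big\}.
\]
Considering separately the points where $a\le1$ and $a>1$, we find $ae^{-W}\psi\le ae^{-\omega(\psi_h)}\psi_h+\eta$. Since $G\eta=\eta$, we obtain \eqref{super} by taking first $h$ and then $\eta$ small.

\step{Step 2. Uniform exponential decay.}
Choose $A_n\to+\infty$ with $s_n\to\sigma$. Put $\lambda:=\sigma/2$ and $\nu:=\sigma^2/8$, so that $s_n\lambda-\lambda^2\ge\nu$ for large $n$. Fix $\tau\in(0,1)$ with $\E e^{-\nu T/\tau}\le\frac18$. By \eqref{smooth}, there is $d_1>0$ such that
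\begin{equation}\label{small}
\E_y\big[e^{(W+W')(Y_T)/\tau}-1\big]\le\tfrac18
\end{equation}
whenever $W,W':\T\to[0,\log3]$ have $L^1$ norms at most $d_1$. Take $\psi,W,\eta$ from Step~1. Fix $d\in(0,1)$ such that $\|\omega(h)\|_1\le d_1$ whenever $0\le h\le1$ and $\|h\|_1\le d$.

For a translate $V_n$ of $V_{A_n}$, define
\[
\Psi_n(\zeta,x,y):=\big(V_n(x+\eps_n\zeta,y)-U(x,y)\big)_+,\qquad S_n:=F(U+\Psi_n)-F(U).
\]
Both functions are nonincreasing in $\zeta$. The norm $\|\Psi_n(0,\cdot,\cdot)\|_*$ depends continuously on the translation and has limits $0$ and $1$. We choose the translation so that
\begin{equation}\label{norm}
\|\Psi_n(0,\cdot,\cdot)\|_*=d.
\end{equation}
Formula \eqref{FK} gives $\Psi_n\le\mathbf G_nS_n$, where
\[
\mathbf G_n\phi(\zeta,x,y):=\E_y\,\phi(\zeta+s_nT+\beta_T,\ x+X_T,\ Y_T).
\]
Conditioning on $T$ shows that, for $\phi_0=\phi_0(x,y)\ge0$,
\begin{equation}\label{tilt}
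\mathbf G_n[e^{-\lambda\zeta}\phi_0]\le e^{-\lambda\zeta}\,\E_y\big[e^{-\nu T}\phi_0(x+X_T,Y_T)\big].
\end{equation}

For $\zeta$ larger than some $\zeta_n$, the function $\Psi_n$ is positive only at stable pairs. Hence $S_n\le(1-\kappa)\Psi_n+e^{-\lambda(\zeta-\zeta_n)}$. Iterating $\Psi_n\le\mathbf G_nS_n$ gives $\Psi_n\le\kappa^{-1}e^{-\lambda(\zeta-\zeta_n)}$. In particular,
\[
M_n:=\sup\,\Psi_ne^{\lambda\zeta}\psi^{\tau-1}<\infty.
\]
To bound $M_n$ uniformly, let $W'(y):=\omega(\sup_x\Psi_n(0,x,y))$. Then $\|W'\|_1\le d_1$ by \eqref{norm}. Also, \eqref{modulus} gives
\[
S_n\le\mathbf 1_{\{\zeta<0\}}+ae^{W'}\Psi_n.
\]
We use the factorization
\[
e^{-\nu T}ae^{W'}\psi^{1-\tau}=\big(ae^{-W}\psi\big)^{1-\tau}\big(ae^{-\nu T/\tau}e^{(W'+(1-\tau)W)/\tau}\big)^\tau.
\]
By \eqref{small} and the choice of $\tau$, the expression in the last parentheses has expectation at most $\frac32(\frac18+\frac18)<\frac12$. H\"older's inequality, \eqref{super} and \eqref{tilt} now yield
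\[
\Psi_n\le e^{-\lambda\zeta}+2^{-\tau}M_ne^{-\lambda\zeta}\psi^{1-\tau}.
\]
Thus $M_n\le\eta^{\tau-1}+2^{-\tau}M_n$. With $C$ independent of $n$, we conclude that
\begin{equation}\label{decay}
\Psi_n+S_n\le C\min\{1,e^{-\lambda\zeta}\}.
\end{equation}

If $U$ were continuous, it would be uniformly continuous. For every fixed $\zeta$, \eqref{decay} gives
\[
V_n(x,y)\le U(x-\eps_n\zeta,y)+Ce^{-\lambda\zeta}.
\]
Letting $n\to\infty$ and then $\zeta\to+\infty$ would contradict \eqref{norm}. This proves the first assertion.

\step{Step 3. Extraction of a layer.}
The translations chosen in \eqref{norm} are bounded. Otherwise, Theorem~A and monotonicity would force that norm to tend to $0$ or $1$ along a subsequence. We may therefore assume that $V_n\to\widehat U$, a limiting front. By \eqref{decay}, $\widehat U\le U$, so that $\Go F(\widehat U)\le g=\Go F(U)$. Lemmas~\ref{split}(ii) and~\ref{outer} then show that
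\[
r_n(\zeta,y):=\sup_x\big(g_n(x+\eps_n\zeta,y)-g(x,y)\big)_+
\]
tends to zero in $L^1(\T)$ for every $\zeta$. By \eqref{dec} and \eqref{decn},
\begin{equation}\label{inner}
\Psi_n(\zeta,x,y)\le\Gi_{s_n}[S_n(\cdot,x,\cdot)](\zeta,y)+r_n(\zeta,y).
\end{equation}
In view of \eqref{norm}, we can choose $x_n$ so that $v_n:=\Gi_{s_n}[S_n(\cdot,x_n,\cdot)]$ satisfies $\sup_yv_n(0,y)\ge d/2$ for large $n$. By \eqref{smooth} and monotonicity in $\zeta$,
\[
d/2\le\PP(s_nT+\beta_T<-L)+C_0\|S_n(-L,x_n,\cdot)\|_1^{1/N}.
\]
For a fixed large $L$, the norms $\|S_n(\zeta,x_n,\cdot)\|_1$ are thus bounded below by a positive constant when $\zeta\le-L$.

Along a subsequence, $U(x_n,\cdot)\to w\in\mathcal S(U)$ in $L^1(\T)$, and $S_n(\cdot,x_n,\cdot)$ converges weakly-$*$ to some $S\ne0$. By Lemma~\ref{split}(i), we may also assume that $v_n\to v$ weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. The limit $v$ is nonnegative, nonincreasing in $\zeta$, and zero for $y\notin Z$. It solves \eqref{layer} with $s=\sigma$ and $h=S$. Passing to the limit with \eqref{inner} gives
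\[
0\le S\le F(w+v)-F(w).
\]
Hence $v\ne0$, and
\begin{equation}\label{sub}
v_{\zeta\zeta}+\sigma v_\zeta+\Delta_yv+f(w+v)-f(w)\ge0
\end{equation}
against nonnegative test functions that vanish for $y\notin Z$.

\step{Step 4. The sign of the energy.}
By \eqref{decay} and Lemma~\ref{split}(i), the function $v$ and the local $H^1$ norms of $v$ and $v_\zeta$ are bounded by $C\min\{1,e^{-\lambda\zeta}\}$. Since $0<c<2\lambda$, we may test \eqref{sub} with $-e^{c\zeta}v_\zeta\ge0$ and integrate by parts in $\zeta$. This gives
\[
c\,\Phi_c(v;w)+(\sigma-c)\int_\Sigma e^{c\zeta}v_\zeta^2\le0.
\]
The last integral is positive, because $v\ne0$ and $v\to0$ as $\zeta\to+\infty$. Thus $\Phi_c(v;w)<0$. This inequality survives multiplication of $v$ by a cut-off in $\zeta$ equal to $1$ on a long enough interval.
\end{proof}

\begin{corollary}\label{second}
The limit $c^*=\lim_{A\to+\infty}(c_A-\gamma^*A)$ exists. It is zero if some limiting front is continuous.
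\end{corollary}

\begin{proof}
Suppose that $\sigma'<\sigma$ are two limit points. By \eqref{reflect}, we may assume that $\sigma>0$. Let $U$ be a limiting front obtained along a sequence with $s_n\to\sigma'$. For $\max\{\sigma',0\}<c<\sigma$, Propositions~\ref{positive} and~\ref{negative} contradict each other. Since $c_A-\gamma^*A$ is bounded, it converges. The last assertion follows from Proposition~\ref{negative} and \eqref{reflect}.
\end{proof}

The two propositions also determine $c^*$ from any limiting front $U$:
\[
\max\{c^*,0\}=\inf\{c>0:\Phi_c(v;w)\ge0\text{ for all }v\in\mathcal A,\ w\in\mathcal S(U)\},
\]
and the negative part is obtained by reflection.

\section{Convergence of the profiles and proof of Theorem~\ref{main}}\label{sec5}

We first show that jumps do not obstruct the sliding of one limiting front below another. This uses the approximating fronts, and is where limiting fronts differ from arbitrary solutions of \eqref{eq0}.

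\subsection{Comparison across a jump}

\begin{lemma}\label{jump}
Let $U\le U'$ be limiting fronts, with $g=\Go F(U)$ and $g'=\Go F(U')$. Suppose that $g'-g\ge c_1>0$ a.e.\ in a neighborhood of $J\times\T$, where $J$ is a compact interval. Then, for a.e.\ $y$, there is $h(y)>0$ such that
\[
U(x-h,y)\le U'(x,y)\qquad\text{for all }x\in J\text{ and }0<h\le h(y).
\]
\end{lemma}

\begin{proof}
Let $V_n\to U$ and $V_n'\to U'$, with parameters $(\eps_n,s_n)$ and $(\eps_n',s_n')$. By Corollary~\ref{second}, both $s_n$ and $s_n'$ tend to $c^*$. Fix $x_0\in J$.

\step{Step 1. Rescaling near $x_0$.}
Choose a small $r>0$ such that $U$ and $U'$ are continuous at $x_0\pm r$ as maps into $L^1(\T)$. This excludes only countably many $r$. By monotonicity,
\begin{equation}\label{ends}
V_n(x_n,\cdot)\to U(x_0\pm r,\cdot)\ \text{ in }L^1(\T)\quad\text{whenever }x_n\to x_0\pm r,
\end{equation}
and likewise for $V_n'$. Write $[t]:=\max\{-r,\min\{t,r\}\}$, and set
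\[
u_n(\xi,y):=V_n(x_0+[\eps_n\xi],y),\qquad u_n'(\xi,y):=V_n'(x_0+[\eps_n'\xi],y).
\]
We claim that
\begin{equation}\label{approx}
\limsup_{n\to\infty}\,\sup_\xi\big\|u_n(\xi,\cdot)-\Gi_{c^*}F(u_n)(\xi,\cdot)-g(x_0,\cdot)\big\|_1\le\mu(r),
\end{equation}
where $\mu(r):=\|g(x_0-r,\cdot)-g(x_0+r,\cdot)\|_1$. To see this, use \eqref{decn} at $x=x_0+[\eps_n\xi]$. By Lemma~\ref{outer}, the term $g_n$ is within $\mu(r)+o(1)$ of $g(x_0,\cdot)$. Replacing $s_n$ by $c^*$ costs $o(1)$, since the laws of $s_nT+\beta_T$ given $T$ converge in total variation. Finally, for fixed $t$, the numbers $[\eps_n\xi]+\eps_nt$ and $[\eps_n(\xi+t)]$ are either equal, or both within $2\eps_n|t|$ of the same endpoint $\pm r$. By \eqref{ends} and dominated convergence, exchanging them also costs $o(1)$, uniformly in $\xi$. This proves \eqref{approx}.

The same estimate holds for $u_n'$ and $g'$, with a bound $\mu'(r)$. By Lemma~\ref{split}(ii), $\mu(r)+\mu'(r)\to0$ as $r\to0$.

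\step{Step 2. Sliding on the scale of the layers.}
For $h\in\R$, put
\[
z(\xi,y):=u_n(\xi,y)-u_n'(\xi-h,y),\qquad m_n(h):=\sup_\xi\|z_+(\xi,\cdot)\|_1.
\]
The function $m_n$ is continuous. By \eqref{approx},
\[
z\le\tfrac32\Gi_{c^*}z_+-c_1+q,\qquad\sup_\xi\|q(\xi,\cdot)\|_1\le\eta_n,
\]
where $\eta_n$ is independent of $h$ and tends to $\mu(r)+\mu'(r)$. Define $m_0$ by $\frac32C_0m_0^{1/N}=c_1$. If $m_n(h)\le m_0$, then \eqref{smooth} gives $z_+\le|q|$, and hence $m_n(h)\le\eta_n$. Take $r$ small and $n$ large, so that $\eta_n<m_0$. Then $m_n$ takes no value in $(\eta_n,m_0]$.

When $h$ is very large, each $\xi$ satisfies $u_n(\xi,\cdot)=V_n(x_0+r,\cdot)$ or $u_n'(\xi-h,\cdot)=V_n'(x_0-r,\cdot)$. For such $h$, monotonicity gives
\[
m_n(h)\le\max_\pm\big\|(V_n-V_n')_+(x_0\pm r,\cdot)\big\|_1,
\]
which tends to zero by \eqref{ends} and $U\le U'$. By continuity, $m_n(h)\le\eta_n$ for every $h$ when $n$ is large. Taking $h$ very negative, we obtain
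\[
\big\|\big(V_n(x_0-r,\cdot)-V_n'(x_0+r,\cdot)\big)_+\big\|_1\le\eta_n.
\]
Letting $n\to\infty$ and then $r\to0$ gives $U(x_0-,\cdot)\le U'(x_0,\cdot)$ a.e.\ in $\T$.

\step{Step 3. Conclusion.}
Insert this inequality into \eqref{dec}. Since $x_0$ was arbitrary, we get, for $y$ outside a single null set,
\[
U'(x,y)-U(x-,y)\ge g'(x,y)-g(x,y)\ge c_1\qquad\text{for all }x\in J.
\]
If no $h(y)$ existed for such a $y$, there would be $x_j\to x\in J$ and $h_j\to0$ with $U(x_j-h_j,y)>U'(x_j,y)$. By monotonicity and right-continuity, this implies $U(x-,y)\ge U'(x,y)$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Part (i) was proved in Section~\ref{sec2}, and part (ii) is Corollary~\ref{second}.

\step{Step 1. Convergence of the whole family.}
Let $U$ and $U'$ be limiting fronts, with $U$ in critical position below $U'$. Choose $R$ such that $U(x-h,y)$ and $U'(x,y)$ form a stable pair whenever $|x|\ge R$ and $0\le h\le1$.

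Suppose that $b$ changes sign and $U\ne U'$. By Lemma~\ref{strong}, we can apply Lemma~\ref{jump} with $J=[-R,R]$. For small $h>0$, the set $E=\{y:h(y)<h\}$ has measure at most $d_0$. Lemma~\ref{weak} then gives $U(\cdot-h,\cdot)\le U'$, contrary to criticality. Hence $U=U'$.

Suppose that $b\ge0$, so that $x_U\le x_{U'}$. If $x_U<x_{U'}$, choose $x_2\in(x_U,x_{U'})$, and enlarge $R$ so that $-R<x_2$. Lemmas~\ref{strong} and~\ref{jump} apply with $J=[-R,x_2]$. Moreover, $U(x-h,\cdot)=0$ for $x\ge x_2$ and small $h$. Lemma~\ref{weak} again contradicts criticality. The critical position is therefore the one in which $x_U=x_{U'}$. It follows that any two limiting fronts with $x_U=x_{U'}$ satisfy $U\le U'$, and hence $U=U'$ by symmetry. The case $b\le0$ follows from \eqref{reflect}.

Thus all limiting fronts are translates of one another, and exactly one satisfies $\mathcal N=1/2$. Theorem~A now gives (iii).

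\step{Step 2. The criterion for continuity.}
Fix $x$ and let $j:=U(x-,\cdot)-U(x,\cdot)$. By \eqref{dec} and Lemma~\ref{split}(i), we have $j\in H$ and
\[
\int_\T|\nabla j|^2=\int_\T\big(f(U(x-,\cdot))-f(U(x,\cdot))\big)j\le K\int_\T j^2.
\]
If $\lambda_1(Z)>K$, then $j=0$ a.e., for every $x$. By \eqref{dec} again, $U(\cdot,y)$ is continuous on $\R$ for a.e.\ $y$. Hence $\|U(\cdot-h,\cdot)-U\|_*\to0$ as $h\to0$. The identity $U=GF(U)$ and \eqref{smooth} turn this into uniform convergence.

Consequently, $U$ is a uniform limit of its mollifications in $x$. These are continuous, because their $x$-derivatives and, by \eqref{eq0}, their transverse Laplacians are bounded. So $U$ is continuous.

\step{Step 3. Consequences of continuity.}
Assume that $U$ is continuous. Corollary~\ref{second} gives $c^*=0$. By Lemma~\ref{mono}(ii) and its mirror image, $b$ changes sign. Lemma~\ref{strong} then shows that $U$ is strictly decreasing in $x$.

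If $V_n\to U$, the proof of Lemma~\ref{outer} also gives $\|V_n-U\|_*\to0$. By \eqref{FK} and \eqref{smooth},
\[
\sup|V_n-U|\le C\|V_n-U\|_*^{1/N}+\tfrac32\,\E\sup_{x,y}\big|U(x+\eps_n(s_nT+\beta_T),y)-U(x,y)\big|\to0.
\]

Finally, let $U'$ be any full degenerate front. Its speed is $\gamma^*$ by (i). Translate $U$ into critical position below $U'$, and choose $R$ as in Step~1. If $U\ne U'$, Lemma~\ref{strong} gives $U'-U\ge c_1>0$ a.e.\ in $[-R,R]\times\T$. By uniform continuity, $U(\cdot-h,\cdot)\le U'$ there for small $h>0$. Lemma~\ref{weak} extends this inequality to $\Sigma$, a contradiction. This proves (iv).\qed

\section{Proofs of Theorem~\ref{extreme} and Proposition~\ref{example}}\label{sec6}

In this section we construct fronts that travel at the maximal speed of the flow. We set $b:=\max\alpha-\alpha$ and $Z:=\{b=0\}$, and we define $G$ and $\Gi$ with this $b$. Lemma~\ref{split} remains valid. A solution $p$ of the Dirichlet problem on $Z$ satisfies $p=\Gi F(p)$. If $p\ne0$, then $\operatorname{ess\,sup}p>\theta$, because $\int f(p)p=\int|\nabla p|^2>0$.

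\subsection{Fronts with extreme speed}

\begin{lemma}\label{build}
Let $p_1\le p_2$ be nonzero solutions of the Dirichlet problem for $f$ on $Z$, and let $t\ge0$. Set
\[
U^0:=p_1\mathbf 1_{\{-t\le x<0\}}+p_2\mathbf 1_{\{x<-t\}},\qquad U^{k+1}:=GF(U^k).
\]
Then $U^k$ increases to a full degenerate front $U$ with speed $\max\alpha$. This front is nonincreasing in $x$ and vanishes for $x\ge0$.
\end{lemma}

\begin{proof}
We have $U^0=\Gi F(U^0)\le GF(U^0)$. Since $X_T\ge0$, we also have $GF(\mathbf 1_{\{x<0\}})\le\mathbf 1_{\{x<0\}}$. Thus $U^k$ increases to a solution of $U=GF(U)$, nonincreasing in $x$, with $U^0\le U\le\mathbf 1_{\{x<0\}}$.

The limit $w:=U(-\infty,\cdot)$ satisfies $w=GF(w)$ and $w\ge p_1$. It is a continuous solution of $\Delta w+f(w)=0$ in $\T$. We show that $w\equiv1$ by transverse translations, as in \cite[Proposition 2.1]{DZZ}. The function $\hat p:=GF(p_1)$ is continuous and positive, and $p_1\le\hat p\le w$. If $\hat p(\cdot+y_0)\le w$, then
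\[
w-\hat p(\cdot+y_0)=G\big[F(w)-F(p_1(\cdot+y_0))\big]>0\quad\text{in }\T,
\]
because $p_1$ vanishes on an open set while $w>0$. The set of such $y_0$ is thus nonempty, open and closed. Hence $\min w\ge\max\hat p>\theta$. Since $\int_\T f(w)=0$, we get $w\equiv1$.

The limit at $-\infty$ is uniform, since \eqref{smooth} gives, for $x<0$,
\[
1-U(x,y)\le\tfrac32\PP\big(T\max b>|x|/2\big)+\tfrac32C_0\|1-U(x/2,\cdot)\|_1^{1/N}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{extreme}]
If a nonzero solution $p$ exists, apply Lemma~\ref{build} with $p_1=p_2=p$. By Theorem~\ref{main}(i), $\gamma^*=\max\alpha$.

Conversely, let $\gamma^*=\max\alpha$, and let $U$ be a limiting front. By Lemma~\ref{mono}(ii), $p:=U(x_U-,\cdot)$ is nonzero and $g(x_U,\cdot)=0$. Then \eqref{dec} reads $p=\Gi F(p)$, so $p$ solves the Dirichlet problem. The statement about $\min\alpha$ follows from \eqref{reflect}.

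Let $N=2$. A nonzero solution for $-f(1-\cdot)$ would restrict to a positive solution on an interval, vanishing at the endpoints, with some maximum $m\in(0,1]$. Conservation of energy would give $\int_{1-m}^1f\le0$, which contradicts \eqref{bistable}.
\end{proof}

\subsection{Proof of Proposition~\ref{example}}

Define $\mathcal E(\phi):=\int_\T\big(\frac12|\nabla\phi|^2-\int_0^\phi f\big)$. We first observe that
\begin{equation}\label{crit}
\inf_{H(Z)}\mathcal E<0\quad\Longrightarrow\quad\gamma^*=\max\alpha\ \text{ and }\ c^*>0.
\end{equation}
Indeed, truncation to $[0,1]$ does not increase $\mathcal E$, so there is a minimizer $p$ with $0\le p\le1$. It is a nonzero solution of the Dirichlet problem, and $\gamma^*=\max\alpha$ by Theorem~\ref{extreme}. Let $v=\chi(\xi)p(y)$, where $\chi$ is a cut-off equal to $1$ on a long interval. Then $\Phi_0(v;0)<0$, so $\Phi_c(v;0)<0$ for some $c>0$. Proposition~\ref{positive} gives $c^*\ge c$.

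In the setting of Proposition~\ref{example}, $Z$ is the union of two disjoint slabs $Z_1$ and $Z_2$. Choose $\phi\in H(Z_1)$ with $0\le\phi\le1$ and $\phi=1$ on most of $Z_1$, so that $\int_\T\int_0^\phi f_0>0$. For large $M$ we have $\mathcal E(\phi)<0$, and \eqref{crit} applies.

Minimization over $H(Z_1)$ gives a nonzero solution $p$ supported in $Z_1$. Let $p'$ be its translate supported in $Z_2$. Both $p$ and $p+p'$ solve the Dirichlet problem on $Z$. For $t>0$, let $U_t$ be the front of Lemma~\ref{build} with $p_1=p$ and $p_2=p+p'$.

Choose a smooth $\varphi:\T\to[0,1]$ equal to $1$ near $Z_1$ and to $0$ near $Z_2$. Take $C>0$ so large that $Cb\ge\max|\Delta\varphi|+\max|f|$ on the closure of $\{0<\varphi<1\}$. For $0<t\le\theta/C$, set
\[
\overline U(x,y):=\begin{cases}0,&x\ge0,\\ \varphi(y)-Cx,&-t\le x<0,\\ 2,&x<-t.\end{cases}
\]
Then $\Delta_y\overline U+b\overline U_x+f(\overline U)\le0$ in $\mathcal D'(\Sigma)$. Indeed, the jumps have the right sign because $b\ge0$. In the middle strip, the choice of $C$ handles the closure of $\{0<\varphi<1\}$. Elsewhere in the strip, $\Delta\varphi=0$ and either $\overline U\le\theta$ or $\overline U\ge1$, so $f(\overline U)\le0$.

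Mollification in $x$ and \eqref{FK} now give $\overline U\ge GF(\overline U)$. Since $\overline U\ge U^0$, we obtain $U_t\le\overline U$. On $Z_2$ we therefore have
\[
U_t\le\theta\quad\text{for }x\ge-t,\qquad U_t\ge p'\quad\text{for }x<-t.
\]
As $\operatorname{ess\,sup}p'>\theta$, the fronts $U_t$ with $0<t\le\theta/C$ are distinct. Each vanishes for $x\ge0$ and is at least $p$ for $x<0$, so none is a translate of another.\qed

\subsection{Optimality of the constants}\label{secsharp}

We finally prove the claims of Remark~\ref{sharp}. Fix $K>0$, and for small $\theta>0$ let
\[
f_\theta(u):=\frac K{1-\theta}\,(u-\theta)(1-u)\min\{1,u/\theta\}.
\]
This function is $C^{1,1}$, satisfies \eqref{bistable}, and has $\max f_\theta'=K$. It tends uniformly to $Ku(1-u)$ as $\theta\to0$.

For a constant shear, $c_A-\gamma^*A$ is the planar speed $c_0(f_\theta)\in(0,2\sqrt K]$. Normalize the planar waves to equal $1/2$ at the origin. Along subsequences they converge to monotone fronts for $Ku(1-u)$, whose speeds are at least $2\sqrt K$. Thus $c_0(f_\theta)\to2\sqrt K$, and the factor $2$ in \eqref{lip} is optimal.

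Now let $E\ne\T$ be closed with $\lambda_1(E)<K$, and choose a smooth $\alpha$ with $\{\alpha=\max\alpha\}=E$. There is $\phi\in H(E)$ with $0\le\phi\le1$ and $\int|\nabla\phi|^2<K\int\phi^2$. For the reaction $Ku(1-u)$ and a small fixed $t>0$, we have $\mathcal E(t\phi)<0$. The same holds for $f_\theta$ when $\theta$ is small. By \eqref{crit}, $Z=E$ and $c^*>0$, and $U$ is discontinuous by Theorem~\ref{main}(iv).

\end{document}
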